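# Punishing Vetoes without a Signaling Device

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer proposes a mechanism, and any player can veto it in public and force a status quo game. Balzer and Schneider showed that full participation is without loss if a committed device releases information after a veto. I show that with three or more players no device is needed. In every finite environment, plain conversation implements every available decision rule that any device or mediator implements in any perfect Bayesian equilibrium. It does so exactly, with full participation, and in sequential equilibrium. These rules are characterized by incentive compatibility and participation constraints against threats of rationalizable actions. The set can be strictly larger than under informational punishment. With two players the device cannot be replaced, but one uncommitted bystander restores the result.

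## 1 Introduction

A new institution often needs the consent of those it will govern. Litigants must agree to arbitration, and firms must agree to a common standard. A party who refuses sends everyone back to the existing game, where her payoff depends on what the others infer from her refusal. The best mechanism may then be one that is sometimes rejected (Celik and Peters, 2011).

Balzer and Schneider (2023) remove this complication through *informational punishment*. Players report to a device that is committed to publishing a garbling of the reports if someone vetoes. Their main result, their Proposition 1, says that full participation is then without loss. The device, however, is itself an institution with commitment power, and nobody can veto it. Their extension to an opportunistic signal designer keeps part of that commitment and restricts her preferences. This leaves open whether commitment is needed at all, and whether another arrangement could deter vetoes more effectively.

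This paper settles both questions for finite environments with at least three players. No arrangement can make a player take an action that is not rationalizable in the status quo game. Proposition 1 shows that this is the only limit on punishments, and that the players can reach it by talking among themselves. The prior and the payoffs are arbitrary.

The punishment is simple. After a veto, the other players pool their types and carry out a joint threat. The difficulty is to make them willing to do so. In the equilibrium below, each punisher reads the veto as evidence that the vetoer has made a secret arrangement with everyone else. She expects her own words to be ignored, so she is willing to tell the truth. She reads the instruction she receives as a leak from the arrangement, and given that leak she wants to obey. The proof derives all these suspicions from one sequence of independent trembles, while ensuring that no player can provoke a veto on her own.

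Three further results delimit the theorem. Proposition 2 gives the exact analogue for finite message sets and rational data. Proposition 3 shows that two players do not suffice. Proposition 4 removes the device from Balzer and Schneider's own construction while keeping their compact type spaces and their equilibrium selection.

**Related Literature.** Cramton and Palfrey (1995) and Celik and Peters (2011, 2016) study what vetoes and proposals signal. Pęski (2026) evaluates a mechanism by the worst equilibrium of the acceptance game. I ask what some equilibrium can achieve.

Apart from Balzer and Schneider (2023), the closest paper is Correia-da-Silva (2020). His mediator occasionally fakes a rejection and then recommends actions. This supports any punishment built from actions used in Bayesian solutions of the status quo game. Implementation is virtual, and true rejections must be indistinguishable from fake ones. Here vetoes are public, implementation is exact, there is no mediator, and the set of punishments can be strictly larger (Example 1).

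Myerson (1986), Gerardi and Myerson (2007), and Sugaya and Wolitzky (2021) study which actions a mediator can sustain off the equilibrium path. My necessity arguments follow this line. From Sugaya and Wolitzky I also take the idea that an observed deviation can be blamed on an earlier hidden tremble. In their construction the mediator trembles.

Forges (1990), Gerardi (2004), and Geffner and Halpern (2024) replace a mediator by cheap talk among at least four or five players. Kuwahara (2026) does so with three players in Bayesian Nash equilibrium, using real-valued messages. Applied after a veto, these theorems deliver communication equilibria of the status quo game. The threats below need not be equilibria of that game. My construction uses the private evaluation protocol of Feige, Kilian and Naor (1994), and its unbounded chain of suspicions resembles the one in Rubinstein (1989).

## 2 Setup

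**Players and Information Structure.** There are $N$ players. Player $j$ privately knows her type $\theta_j$ in a finite set $\Theta_j$. The profile $\theta\in\Theta$ has common prior $I^0$. Each type has positive probability, but types may be correlated and some profiles may have probability zero.

**Outcomes and Mechanisms.** Player $j$ has bounded utility $u_j(z,\theta)$ over outcomes $z\in Z$. A decision rule is a map $\pi:\Theta\to\Delta(Z)$, which I also regard as a direct mechanism. It is *incentive compatible* if truthful reporting is an equilibrium under $I^0$. Write $U_j(\theta_j,\pi)$ for the interim payoff from truthful play. The set $\Pi$ of available rules is arbitrary.

**Status Quo.** The status quo is a simultaneous-move game with finite action sets $A_j$. Each action profile $a$ produces a lottery over $Z$ with expected payoffs $g_j(a,\theta)$.

**Communication and Timing.** Players learn their types, communicate, and vote simultaneously. If all ratify, the mechanism is played. Otherwise the set $V$ of vetoers becomes public, and the players communicate again and play the status quo.

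A *protocol* specifies the finitely many rounds of communication. It may include a committed mediator, who does not observe types but sees the votes and exchanges messages with the players. The signaling device of Balzer and Schneider is one such mediator.

A *conversation* is a protocol without a mediator. Each message is chosen by a player from a countable set and is heard by a specified group. A message heard only by its sender is a private note.

**Solution Concept.** An equilibrium *implements* the decision rule that its strategies induce. (Strategies are extended arbitrarily to private histories that only zero-probability type profiles produce.)

I use only two properties of perfect Bayesian equilibrium (PBE). It is a Bayesian Nash equilibrium, and at each information set in the status quo the player's action is optimal under some belief on that set.

Sequential equilibrium is defined as in Kreps and Wilson (1982). Strategies are sequentially rational, and at every information set the strategies and beliefs are limits, in total variation, of those of a sequence of completely mixed profiles.

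**Threats.** The following definition is belief-free rationalizability (see Bergemann and Morris, 2017), restricted to the support of the prior.

**Definition 1.** A *conjecture system* gives each player $j$ a finite set $X_j$ of *labels*. A label $x_j$ carries a type $\theta_j(x_j)$, an action $a_j(x_j)$, and a conjecture $\beta(\cdot\mid x_j)\in\Delta(X_{-j})$, such that:

1. every type is carried by some label;
2. $\beta(x_{-j}\mid x_j)>0$ implies $I^0(\theta(x))>0$;
3. $a_j(x_j)$ is optimal in the status quo for type $\theta_j(x_j)$ against $\beta(\cdot\mid x_j)$.

An action is *rationalizable* for a type if some label in some system carries both.

Any equilibrium of the status quo under $I^0$ gives a system, and a finite disjoint union of systems is a system. So one system contains all rationalizable type–action pairs.

A *threat* against $i$ is a map $\rho^i:\Theta_{-i}\to\Delta(A_{-i})$. It is *rationalizable* if it assigns each type only actions that are rationalizable for that type. Against it, type $\theta_i$ can secure

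$$v_i(\theta_i,\rho^i)=\max_{a_i}\sum_{\theta_{-i},a_{-i}}I^0(\theta_{-i}\mid\theta_i)\,\rho^i(a_{-i}\mid\theta_{-i})\,g_i(a,\theta).$$

### 2.1 Discussion

**Commitment.** In a conversation, messages are costless and unverifiable, and they arrive at once. Nobody is committed to saying anything, and the mechanism hears nothing before it is ratified.

**Mechanism Space.** Balzer and Schneider assume that $\Pi$ contains the status quo rules and is closed under state-dependent mixing. They use this to place the rule induced by an equilibrium with vetoes in $\Pi$. I state results rule by rule, so the assumption is needed only for that same purpose.

**Equilibrium Selection.** They also fix a selection from the equilibria of the status quo. I treat play after a veto as part of the equilibrium, so my upper bound covers every selection. I return to fixed selections after the proof of Proposition 1 and in Proposition 4.

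## 3 Analysis

### 3.1 Main Result

**Proposition 1.** *Let $N\ge3$ and $\pi\in\Pi$. The following are equivalent.*

*(a) Some mechanism and some protocol, with or without a mediator, have a PBE that implements $\pi$. Vetoes may occur on the equilibrium path.*

*(b) The rule $\pi$ is incentive compatible, and for every $i$ there is a rationalizable threat $\rho^i$ with*

$$U_i(\theta_i,\pi)\ge v_i(\theta_i,\rho^i)\quad\text{for all }\theta_i.\tag{P}$$

*(c) The direct mechanism $\pi$ and some conversation have a sequential equilibrium in which all types ratify and report truthfully.*

*The conversation needs three rounds before the vote and three after a veto, and it can be chosen independently of $\pi$.*

*Proof.* Clearly (c) implies (a).

Assume (a). Each type can imitate any other, so $\pi$ is incentive compatible. Take as labels the type–action pairs played with positive probability at some information set in the status quo. Give each the belief about the others' types and actions held at one such set. This is a conjecture system.

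Now let $i$ follow a fixed, type-independent plan of messages and veto, while the others follow the equilibrium. Let $\rho^i(\cdot\mid\theta_{-i})$ be the resulting law of their actions. (If $\theta_{-i}$ has probability zero, use any rationalizable actions.) This threat is rationalizable. Every type of $i$ can follow the plan and then play any $a_i$, which gives (P).

Now assume (b). Fix a system containing all rationalizable pairs, and regard $\rho^i(\cdot\mid\theta_{-i})$ as a lottery over labels that carry the types $\theta_{-i}$. Before the vote, the players run $N$ *tests* in parallel, one for each player. Test $i$ allows them, only by mistake, to form a secret arrangement with $i$. Steps 1–3 describe test $i$ and suppress its index.

**Step 1: The test.** Choose distinct players $c,d\ne i$. Define the *informant* of $j$ by $f(c)=d$ and $f(j)=c$ for $j\neq c$.

In round 1, for each player $m$, the informant $f(m)$ announces a positive integer $t_m$ to everyone except $m$. The integers are drawn independently from $\nu(t)=2^{-t}$. Player $m$ *leads* if $t_m=1+\max_{l\ne m}t_l$.

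Player $j$ knows $t_{-j}$. Her *rank* $r_j$ is its second-largest entry, counted with multiplicity. Her *summary* records, for each $m\ne j$, whether

$$t_m-\max_{l\notin\{j,m\}}t_l$$

is at most 0, equal to 1, or at least 2. A profile of summaries *names* $m$ if this difference is at least 1 for every $j\neq m$ and equal to 1 for some $j\ne m$. Since $N\ge3$, the true summaries name $m$ exactly when $m$ leads.

Let $\omega_m$ be the probability distribution on label profiles with

$$\omega_m(x)\propto\beta(x_{-m}\mid x_m)/I^0(\theta(x))$$

where the numerator is positive, and $\omega_m(x)=0$ elsewhere.

After round 1, each player $j$ chooses an *input* $y_j$ from a finite set $Y_j$. An input is either *blank* or consists of:

- a label $x_j$, a summary, and a *mode*, which is low or high;
- for each $m$ with $f(m)=j$, a *dossier* $D^m\in\operatorname{supp}\omega_m$.

Call $h_m:=D^m_m\in X_m$ the *hint* for $m$. A nonblank input is *honest* if its label carries the player's true type and its summary is true. Give the blank input weight $q_j=1$. For small $\varepsilon>0$, give an honest input weight

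$$q_j=\varepsilon^{e}\prod_{m:f(m)=j}\omega_m(D^m),\qquad e=\begin{cases}1+1/r_j&\text{in low mode,}\\ 5&\text{in high mode.}\end{cases}$$

The test succeeds with probability $W(y)$. If $y_i$ is blank, $W(y)=1/2$. Otherwise $W(y)=1$ in the following two cases, and $W(y)=0$ in all others.

- **(W1)** No input is blank, and the summaries name some $m$ with $D^m=x$.
- **(W2)** Exactly one input $y_m$ is blank, all other modes are high, and $D^m_{-m}=x_{-m}$.

**Step 2: Properties of the test.** A *configuration* is a triple $(\theta,t,y)$ in which $y_i$ is honest and every other input is blank or honest. Its weight is

$$P(\theta,t,y)=I^0(\theta)\,W(y)\prod_m\nu(t_m)\,q_m.$$

Fix player $j$'s data $(\theta_j,t_{-j},y_j)$. Each compatible configuration weighs a constant times a power of $\varepsilon$. Only finitely many powers occur, because all ranks are at most $\max t_{-j}$. Among those of positive weight, call the ones with the smallest exponent *dominant*. The test has three properties.

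- **(S0)** Honest inputs have weight $O(\varepsilon)$. The function $W$ takes rational values, equals $1/2$ if $y_i$ is blank, and equals 0 if $y_i$ is the only nonblank input.
- **(S1)** If $y_j$ is honest, dominant configurations exist and contain no blank. Under $P$ restricted to them, $x_{-j}$ has law $\beta(\cdot\mid x_j)$ and is independent of $h_j$.
- **(S2)** If $j\ne i$ and $y_j$ is blank, dominant configurations exist and contain no other blank. For every label $x_j$ carrying $\theta_j$, the event $h_j=x_j$ has positive weight among them. Given that event, $x_{-j}$ has law $\beta(\cdot\mid x_j)$.

Property (S0) is immediate from $N\ge3$.

For (S1), put $\bar r_m=\max_{l\notin\{j,m\}}t_l$ for $m\ne j$. We always have $r_m\le\bar r_m$, with equality for all $m$ if $j$ leads. If some $l\ne j$ leads, then $r_m<\bar r_m$ for $m\notin\{j,l\}$. So within (W1), the other players' total exponent is smallest exactly when $j$ leads and their modes are low. That total is at most $2(N-1)$. Within (W2) it is $5(N-2)>2(N-1)$.

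The dominant configurations therefore have $D^j=x$. Summing over the other dossiers, $x_{-j}$ has weight proportional to $I^0(\theta(x))\,\omega_j(x)$, hence to $\beta(x_{-j}\mid x_j)$. The hint $h_j=x_j$ is constant.

For (S2), only (W2) with $m=j$ is possible, and the exponent is always $5(N-1)$. Given $h_j=x_j$, the weight of $x_{-j}$ is again proportional to $I^0(\theta(x))\,\omega_j(x)$.

**Step 3: The remaining rounds.** Rounds 2 and 3 tell $i$ whether the test succeeded and tell nobody anything else. They use the protocol of Feige, Kilian and Naor (1994). Identify each $Y_j$ with a cyclic group, and let $Q$ be a common denominator of the values of $W$.

In round 2, each $j\notin\{c,d\}$ sends a uniformly random $y_j^c\in Y_j$ to $c$ and sends $y_j^d=y_j-y_j^c$ to $d$. Players $c$ and $d$ privately note their inputs and uniform residues $e_c,e_d\in\mathbb Z_Q$. Player $c$ now holds

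$$\xi_c=\big(y_c,e_c,(y_j^c)_{j\ne c,d}\big),$$

and $d$ holds the analogous $\xi_d$, which lies in a finite abelian group $G$. In the same round, $c$ sends $d$ a uniform pair $(s,\kappa)\in G\times\{0,1\}^G$. Every possible round-2 move corresponds to some input and some values of the uniform variables.

Let $F(\xi_c,\xi_d)=1$ if $(e_c+e_d\bmod Q)<QW(y)$, and let $F=0$ otherwise. In round 3, $c$ sends $i$ the table

$$\tau(v)=F(\xi_c,v-s)\oplus\kappa(v),\qquad v\in G,$$

where $\oplus$ is addition modulo 2. Player $d$ sends $i$ the index $v^*=\xi_d+s$ and the bit $\kappa(v^*)$. Player $i$ computes the *output* $\tau(v^*)\oplus\kappa(v^*)$, which equals $F(\xi_c,\xi_d)$.

No player knows both residues. Also, $(\tau,v^*)$ is uniform and independent of $(\xi_c,\xi_d)$. So for every $y$:

- **(E1)** A player $j\ne i$ receives only uniformly distributed messages in rounds 2 and 3, whatever she does. If round 3 is played as described, the output is 1 with probability $W(y)$ given her information.
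- **(E2)** Given $i$'s round-2 move, the output is 1 with probability $W(y)$. Given also the output, the messages she receives are uniform over those that produce it.

If $V=\{i\}$, call the other players *punishers*. They talk for three more rounds, and silence is always allowed.

- In round 4, each punisher other than $c$ reports a type to $c$.
- In round 5, $c$ sends $d$ an element of $X_{-i}$.
- In round 6, each punisher $j$ is sent an element of $X_j$ by $f(j)$.

If $|V|\ge2$, there is no further talk.

**Step 4: Strategies and trembles.** A *fault* is a nonblank input that is not honest, or a round-3 message other than the one described. A player is *alarmed* if, in her own test, her input is nonblank and she has received output 1. Otherwise she is *calm*.

When $V=\{i\}$, consider a calm punisher who made no fault in test $i$. She is *loyal* if her input in that test is blank, and she is an *insider* otherwise.

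I prescribe the following behavior. Step 7 fills in the rest.

1. In rounds 1–3, players draw the integers from $\nu$, enter blank inputs, and follow Step 3.
2. A calm player $i$ ratifies and reports truthfully. If she is nevertheless the only vetoer, she plays an action attaining $v_i(\theta_i,\rho^i)$.
3. Suppose $i$ is alarmed and her input in test $i$ is honest, with label $x_i$. Under $\beta(\cdot\mid x_i)$, she compares her status quo payoff from $a_i(x_i)$ with her best payoff in $\pi$ against truthful reports. She vetoes if the former is larger and ratifies otherwise. As the only vetoer, she plays $a_i(x_i)$.
4. An insider stays silent and plays the action of the label she entered in test $i$.
5. A loyal punisher reports her true type. If $c$ is loyal and has all reports, she sends a draw from $\rho^i$ at those reports and her own type; if a report is missing, she is silent. A loyal informant passes to $j$ the $j$-component of the round-5 message, and is silent if there was none. A loyal punisher who receives a label carrying her type in round 6 plays its action.

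On the path, everyone is calm, so $\pi$ is ratified and played truthfully.

For large $n$, put

$$\delta=1/n,\qquad\varepsilon=e^{-n},\qquad\eta=e^{-n^2},\qquad\zeta=e^{-n^3}.$$

Each of these is negligible relative to every power of the preceding one. Players tremble as follows, independently across tests and messages.

- An honest input has probability $q_j$. The exception is $i$'s input in her own test when item 3 prescribes a veto for its label. That input has probability $\delta q_i$.
- Each fault has probability $\zeta$. The integers and the uniform variables keep their laws.
- A calm player vetoes with probability $\eta$. An alarmed player casts the unprescribed vote with probability $\delta$.
- In round 6, an insider $f(j)$ sends $j$ the hint $h_j$ with probability $\delta$.
- Every other unused move has probability $\delta^2$.

The remaining probability follows the strategy. By the first and third items, an honest input of $i$ and her veto when alarmed jointly contribute the factor $\delta q_i(1+o(1))$, whatever her label.

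**Step 5: Beliefs.** This step holds for any pure choices at the unspecified information sets before the last move.

Fix an information set of player $j$. Her own moves cancel in Bayes' rule. The only unknowns with infinite range are the $N$ integers hidden from her, one in each test. The probability of a history is their fixed $\nu$-weight times one of finitely many sequences in $n$. Each sequence is asymptotic to a constant times a product of powers of $\delta,\varepsilon,\eta,\zeta$. Grouping histories by sequence shows that her beliefs converge in total variation. The limits are the equilibrium beliefs.

Call a test *clean* if all players other than $j$ enter blanks and make no fault in it.

- **(B1)** Player $j$ is certain that test $m$ is clean if $m\ne j$ has not vetoed, or if $m=j$ and $j$ is calm.
- **(B2)** If $m\ne j$ has vetoed, $j$ is certain that no other player made a fault in test $m$.

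To prove these, fix $\theta$ and $j$'s moves, which makes the tests independent. In each case, (S0), (E1) and (E2) show that test $m$ is clean and produces what $j$ heard in it with probability bounded away from zero. An unclean test has probability $O(\varepsilon)$, and a fault has probability $O(\zeta)$.

Hold the other tests fixed. The later moves that $j$ observes contribute a factor $\eta$ for each calm vetoer other than $j$. Beyond that, they contribute a factor between $\delta^C$ and 1, for a constant $C$. Test $m$ does not affect the number of factors $\eta$ in (B1), and it changes that number by at most one in (B2). The odds against the two claims are thus $O(\varepsilon\delta^{-C})$ and $O(\zeta\eta^{-1}\delta^{-C})$. Both vanish.

In particular, $j$ is certain that every other player who has not vetoed is calm. In the limit, clean tests tell her nothing about types.

- **(B3)** Let $V=\{i\}$ and let $j$ be loyal or an insider. Her belief about $(\theta,t,y)$ in test $i$ is the limit of $P$ restricted to her dominant configurations and updated by what she has heard in rounds 4–6. The same holds for an alarmed $j=i$ with an honest input, at the vote and after vetoing alone.

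Indeed, the other tests are clean by (B1). Consider histories in which $i$ is alarmed and test $i$ has no fault. By (E1), (E2) and the last sentence of Step 4, their weights are proportional to $P\cdot(1+o(1))$ times the likelihood of the later messages. That likelihood lies between $\delta^C$ and 1, so it cannot offset a positive power of $\varepsilon$. All other histories involve a calm veto or a fault by another player. They have probability $O(\eta)$ and are negligible. This proves (B3).

**Step 6: The prescribed moves are optimal.** The horizon is finite. The limit beliefs obey Bayes' rule between successive information sets whenever it applies. It therefore suffices to check one-shot deviations, by the backward induction of Hendon, Jacobsen and Sloth (1996).

*Calm players up to the vote, after ratification, and after vetoing alone.* By (B1), such a player $i$ believes that all tests are clean, and her belief about types is $I^0(\cdot\mid\theta_i)$. Truthful reporting is optimal and gives $U_i(\theta_i,\pi)$.

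If she vetoes, all punishers are loyal and carry out $\rho^i$, and she hears nothing more. She obtains $v_i(\theta_i,\rho^i)$, so ratifying is optimal by (P).

No move in rounds 1–3 changes her payoff. The others stay calm because their own inputs are blank, and she stays calm by (S0).

*Insiders, and alarmed players with honest inputs.* By (B3) and (S1), such a player $j$ believes that after $i$'s lone veto all the others play their labels' actions, whatever is said. The likelihood of what she hears depends on the configuration only through $h_j$. So her belief about the labels remains $\beta(\cdot\mid x_j)$. Her messages do not matter, and $a_j(x_j)$ is optimal.

The vote in item 3 is optimal as well, because the other players are calm, ratify, and report truthfully.

*Loyal punishers.* By (B3) and (S2), a loyal $j$ believes that the other punishers are insiders and that $i$ plays her label's action. Whatever she has heard so far, she expects silence from now on. Her messages affect neither the others' actions nor her information. All messages are therefore optimal, including the prescribed ones.

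Suppose that in round 6 she receives a label $x_j$ carrying her type. This has probability $\delta$ if $h_j=x_j$ and $\delta^2$ otherwise. By (S2), she becomes certain that $h_j=x_j$, and her belief is $\beta(\cdot\mid x_j)$. So $a_j(x_j)$ is optimal.

**Step 7: The remaining information sets.** Complete the strategies in the following order. In the first three cases, the player is certain that the others' behavior has already been specified. Her beliefs and payoffs are then determined, and I choose pure optimal moves by backward induction.

1. Choose the action of a loyal punisher who has received no label of her type. Choose also the report of an alarmed player after unanimous ratification.
2. Choose all moves of a punisher who is neither loyal nor an insider. By (B1) and (B2), she is certain that the other punishers are loyal or insiders, and that $i$ is calm or has an honest input.
3. Consider an alarmed player whose input in her own test is not honest. Choose her action after vetoing alone, and then her vote. By (B1), she is certain that all the others are calm.
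4. When $|V|\ge2$, only the status quo actions remain, and the beliefs are now fixed. Treat the countably many information sets as agents. Each has finitely many actions and a payoff that is continuous in the product topology. The fixed point theorem of Glicksberg (1952) gives mutual best responses.

The last choice affects no earlier incentive, since by (B1) no player ever expects another to veto. We have constructed a sequential equilibrium. ∎

The construction works for any conjecture system that contains the threats. Suppose the equilibrium in (a) has finitely many information sets and follows a given selection. Take as labels its status quo information sets, paired with the actions played there. After a unilateral veto, each punisher then has the action and the whole hierarchy of beliefs about types and actions that she has at the corresponding original information set. In this sense the punishment respects the selection.

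#### Optimal Punishment

Condition (b) is linear in $(\pi,\rho^1,\dots,\rho^N)$. If $Z$ is finite and $\Pi$ is a polytope, the designer's problem over all mechanisms, protocols and equilibria is therefore one linear program. Its value can exceed the value under informational punishment.

**Example 1.** There is no private information. Player 3 has one action and a constant payoff. Players 1 and 2 have the following status quo.

| | $H$ | $T$ | $S$ |
|---|---|---|---|
| $H$ | $1,-3$ | $-3,1$ | $0,0$ |
| $T$ | $-3,1$ | $1,-3$ | $0,0$ |
| $S$ | $0,0$ | $0,0$ | $1,1$ |

At every profile, the two players' gains from switching unilaterally to $S$ add up to the number of players not choosing $S$. So $(S,S)$ is the only correlated equilibrium. Informational punishment leaves a vetoer a payoff of 1. So does any threat built from Bayesian solutions, which here are the correlated equilibria.

However, $H$ and $T$ form a cycle of best responses and are rationalizable. An equal mixture of them holds the vetoer to 0. A designer who can enforce $(S,S)$ and charge these two players fees earns 0 with the signaling device and 2 with a conversation. ▲

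### 3.2 Other Environments

#### Finite Conversations

The integers in round 1 are the only messages drawn from an infinite set. Without them, rationalizability must be replaced by a version of Myerson's (1986) requirement that actions not be codominated.

**Definition 2.** A *ladder* is a list $\mu_1,\dots,\mu_L$ of distributions on $\operatorname{supp}I^0\times A$ with the following property. If a pair $x_j=(\theta_j,a_j)$ first has positive probability in $\mu_{\ell(x_j)}$, then $a_j$ is optimal for $\theta_j$ against $\mu_{\ell(x_j)}(\cdot\mid x_j)$. A threat is *admissible* if each type–action pair it uses occurs in some ladder.

**Proposition 2.** *Let $N\ge3$, let $I^0$ and $g$ take rational values, and let $\pi\in\Pi$. The following are equivalent.*

*(a) Some finite mechanism and some finite protocol, with or without a mediator, implement $\pi$ in sequential equilibrium.*

*(b) The rule $\pi$ is incentive compatible and satisfies (P) with admissible threats.*

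*(c) The direct mechanism $\pi$ and some finite conversation have a sequential equilibrium in which all types ratify and report truthfully.*

*Proof.* Again (c) implies (a).

Assume (a). Let the players use the $n$th completely mixed profile until the status quo and their equilibrium strategies in it. Let $\lambda_n$ be the law of $(\theta,a)$ conditional on a veto. Its support does not depend on $n$. Pass to a subsequence along which all its conditional distributions converge.

Define $\mu_\ell$ as the limit of $\lambda_n$ conditional on the event that some player's pair has not occurred in $\mu_1,\dots,\mu_{\ell-1}$. Each step adds a pair, so finitely many steps exhaust all pairs in the support.

If $x_j$ is new in $\mu_\ell$, then $\mu_\ell(\cdot\mid x_j)=\lim_n\lambda_n(\cdot\mid x_j)$. This is an average of equilibrium beliefs at which $a_j$ is optimal. So the list is a ladder, and the threats constructed in the proof of Proposition 1 are admissible. This gives (b).

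Assume (b). Concatenating ladders gives a ladder, so choose one that contains every pair occurring in any ladder. It covers all types, because an equilibrium under $I^0$ is a ladder of length one. Its pairs form a conjecture system with $\beta(\cdot\mid x_j)=\mu_{\ell(x_j)}(\cdot\mid x_j)$.

Write $\mu_\ell(x)\propto I^0(\theta)\,w_\ell(x)$, with $w_\ell=0$ off the support of $\mu_\ell$. For fixed supports, the ladder conditions are homogeneous linear inequalities in $w_\ell$ with rational coefficients. We may thus choose the ladder so that each $w_\ell$ takes rational values in $[0,1]$.

Now replace Step 1 by the following test, which has no round 1. A nonblank input of $j$ consists of a label $x_j$, a *bid* $b_j\in\{\ell(x_j),\dots,L\}\cup\{2L+1\}$, and a hint $h_m\in X_m$ for each $m$ with $f(m)=j$. It is honest if the label carries $j$'s type, and then $q_j=\varepsilon^{b_j}$. Set

$$W(y)=\begin{cases}1/2&\text{if }y_i\text{ is blank,}\\ w_{\min b}(x)&\text{if no input is blank and }\min b\le L,\\ w_{\ell(h_m)}(h_m,x_{-m})&\text{if only }y_m\text{ is blank, }m\ne i,\text{ and all bids are }2L+1,\\ 0&\text{otherwise.}\end{cases}$$

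Properties (S0) and (S2) follow directly.

For (S1), put $\ell=\ell(x_j)$. Without blanks, positive weight requires $\min b\ge\ell$. The others' total exponent is then smallest when they all bid $\ell$, and it equals $(N-1)\ell$. With a blank it is $(N-2)(2L+1)>(N-1)L$. So the dominant configurations weight $x_{-j}$ in proportion to $I^0(\theta)\,w_\ell(x)$, independently of the hints.

Steps 3–7 use the test only through (S0)–(S2), so they give (c). ∎

Neither $\pi$ nor the threats need take rational values.

In Example 1 only $S$ is admissible. Otherwise, take the first distribution of a ladder in which $H$ or $T$ occurs. All occurrences of these actions in it are new, yet the total gain from switching to $S$ is positive. So Proposition 1 would be false with finite message sets.

Finite conversations can still beat informational punishment. Replace the table by the $2\times2$ game with row payoffs $\left(\begin{smallmatrix}3&0\\2&1\end{smallmatrix}\right)$ and column payoffs $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Its unique equilibrium is completely mixed and gives the row player $3/2$. The second column is therefore admissible, and it holds her to 1.

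#### Two Players

**Proposition 3.** *There is a two-player environment with a rule that informational punishment implements with full participation, but that no mechanism and conversation implement in sequential equilibrium.*

*Proof.* Let $\theta_1=(b,b')$ and $\theta_2$ consist of three independent fair bits. In the status quo, player 1 either yields ($Y=1$) or does not ($Y=0$), and player 2 guesses $b$ and $b'$. Let $E$ and $E'$ indicate wrong guesses. Payoffs are

$$g_1=Y(3E-1),\qquad g_2=4Y-E-E'+\tfrac12.$$

Order $\Theta_1$ arbitrarily. The rule $\pi$ maps each report profile $\hat\theta$ to a distinct outcome that the status quo cannot produce, with payoffs

$$u_1=2+(-1)^{\theta_2}\operatorname{sgn}(\hat\theta_1-\theta_1),\qquad u_2=(-1)^b(\hat\theta_2-\theta_2).$$

This rule is incentive compatible, with $U_1=2$ and $U_2=0$.

Let the device publish player 1's report of $b$. If player 2 vetoes, she guesses $b$ correctly, player 1 does not yield, and she obtains 0. Player 1 never obtains more than 2 in the status quo. So the device implements $\pi$ with full participation.

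Suppose a mechanism and a conversation implement $\pi$. Then no veto occurs on the path. Fix an on-path transcript of the messages both players heard before the vote. Call a player's type and private notes her *state*. Under any strategy profile, the two states are independent given the public history.

Let $m$ and $m'$ be the posterior probabilities of the less likely values of $b$ and $b'$. In the mechanism, any state of positive posterior probability can imitate any other such state and obtain the corresponding outcome of $\pi$. There are two cases.

- If both values of $\theta_2$ remain possible, player 2's two incentive constraints force $m=1/2$.
- If $\theta_2$ is known, then of any two types of player 1, one gains by imitating the other. So $\theta_1$ is known as well, and $m=m'=0$.

In both cases $m\ge m'$.

Now let player 2 veto. By consistency, she keeps the on-path posterior, and player 1's belief about her does not depend on his state. Continuation play is thus a Bayesian Nash equilibrium under the product of these beliefs.

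Fix any plan of messages for player 1, and let $p$ be the probability that player 2 then guesses $b=0$. By following it and yielding, he earns $2-3p$ if $b=0$ and $3p-1$ if $b=1$. His two equilibrium values are therefore nonnegative and sum to at least 1, so his expected payoff is at least $m$. Since $g_1\le2Y$, he yields with probability at least $m/2$.

Player 2's guesses are optimal, so they are wrong with probabilities at most $m$ and $m'$. Her expected payoff is at least

$$2m-m-m'+\tfrac12\ge\tfrac12.$$

Her state affects neither her status quo payoffs nor her beliefs, so every state obtains this value. Vetoing is profitable, a contradiction. ∎

A *bystander* is a participant in the conversation with one type, one status quo action, and no veto. She may have any preferences over outcomes. The designer herself is an example.

**Corollary 1.** *Propositions 1 and 2 hold for two players and a bystander, with (P) required only of the two players.*

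*Proof.* Omit the bystander's test and treat her as always calm. The proofs are otherwise unchanged. ∎

A signal designer who can talk privately with the players thus needs no commitment, no verifiable evidence, and no alignment of preferences.

#### A Continuum of Types

Finally, return to compact type spaces and a fixed selection. Assume that the status quo admits measurable best responses.

To replace an equilibrium with vetoes, Balzer and Schneider let each player $j$ generate a bit $\sigma_j$ that records whether she would have vetoed. After a veto by $V$, the device publishes the bits. Beliefs and play are then those that followed a veto by $V\cup\{j:\sigma_j=1\}$ in the original equilibrium.

This device can be replaced without any suspicion of secret arrangements. I now allow real-valued messages and use PBE with the following beliefs. Vetoes are interpreted as they are under the device. An impossible message is blamed on a type-independent error in that message alone. Bayes' rule applies otherwise. The proof uses unguessable passwords, an idea found in Rabin and Ben-Or (1989), Forges (1990), and Kuwahara (2026).

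**Proposition 4.** *If $N\ge3$, one round of talk before the vote and one after a veto can replace this device. The resulting PBE has full participation and implements the same rule. After any veto, it yields the same posteriors and the same status quo play.*

*Proof.* For each ordered pair $(j,m)$ of distinct players, choose a third player $l$. Before the vote, $j$ draws her bit. For each $m$, she also draws a fresh uniform pair $(w^0,w^1)$ of distinct numbers in $[0,1]$. She sends the pair to $m$ and sends $w^{\sigma_j}$ to $l$. What any one player receives is independent of all types and bits.

After a veto, for each $j\notin V$, player $l$ forwards the number to $m$, and $j$ simultaneously tells $m$ her bit. If the forwarded number is $w^0$ or $w^1$, then $m$ reads $\sigma_j$ as its index. Otherwise she takes $j$'s word. She believes that her readings are correct and that all messages she has not seen were as prescribed. She then plays as she would under the device.

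Consider a player whose first-round messages had the prescribed form. She cannot change anyone's reading. In the role of $j$, her word is overruled by the forwarded number. In the role of $l$, she would have to guess a number that is uniform given her information. So the prescribed messages are optimal, and her status quo problem is the one she faces under the device.

A player whose first-round messages had another form chooses best responses after a veto. The others assign this event probability zero.

A player's first-round messages matter only if someone else vetoes and she does not, which has probability zero. So she cannot gain by changing them. Her incentives to ratify and to report truthfully are those under the device. ∎

## 4 Final Remarks

With three or more parties to the conversation, the designer of a finite environment needs no commitment outside the mechanism. She can assume full participation, impose incentive compatibility, and compute outside options from rationalizable threats. No device or mediator does better.

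The results have limits. Like informational punishment, the equilibria rely on indifferent players sending the intended messages. The beliefs in Propositions 1 and 2 are consistent in the sense of Kreps and Wilson, but I do not claim that they survive stronger refinements. With a continuum of types, Proposition 4 removes the device but does not characterize the implementable rules. For two players without a bystander, I show only that the device cannot always be replaced.
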